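# THREE TOMOGRAMS DETERMINE A SOLITON

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that a wave function which is analytic in a strip of half-width $h$ and has an exponential tail of rate $\kappa$ is determined by three of its symplectic tomograms, up to a constant phase and among all square-integrable functions. Any three free-propagation distances of modulus less than $h/\kappa$ can be used, provided their gaps are incommensurate. Neither the number three nor the bound $h/\kappa$ can be improved. The result is applied to the bright solitons of the nonlinear Schrödinger equation (NLSE) with any power nonlinearity, and to the multisolitons of the cubic NLSE, of any order, whose smallest amplitude is not repeated.

## I. Introduction

A symplectic tomogram is the distribution of a linear combination of position and momentum. De Nicola, Fedele, Man'ko and Man'ko [1] introduced the tomograms of solitons and proposed recovering the phase of a soliton from the intensities of the freely propagating pulse (see also [2]). Their inversion uses a continuous family of tomograms and arbitrarily long propagation distances.

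It is now known that a dense set of directions suffices [3], and so does any open interval of distances [4]. However, no finite set of tomograms determines all wave functions. After partial results [5,6], this was proved by Fang and Hou [7]. Finite schemes that work for all wave functions use other kinds of measurement [8,9].

A finite set may still distinguish a particular wave function from all others, a question formulated by Jaming [10]. He obtained uniqueness from finitely many tomograms for finite Hermite expansions, pulse trains and sums of Gaussians. Maretzke [11] treated compactly supported perturbations of a known reference wave. It is also classical that a positive wave function is fixed by its position and momentum distributions, since it minimizes the kinetic energy at given density (see [12] for a review of this Pauli problem). That argument covers a single soliton in those two directions. It does not cover multisolitons, whose phase is nonlinear and which may have nodes.

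We know of no earlier result that determines a general multisoliton from finitely many tomograms. Here we show that three suffice for every analytic wave function with one exponential tail. No assumption is made on the competing wave function, and the wave functions need not solve any equation.

The tail serves as a reference wave, as in holography [11,13]. The use of several distances is familiar from holotomography [14], and an irrationality condition appears in [10]. We follow the strategy of Froese and Herbst [15], proving first superexponential decay and then vanishing. The weighted virial identities are of the type used in [16].

## II. Tomographic map

We use dimensionless variables and the Fourier transform $\hat f(p)=(2\pi)^{-1/2}\int f(x)e^{-ipx}dx$. The tomogram $w_\psi(X,\mu,\nu)$ of $\psi\in L^2(\mathbb R)$ is the density of the observable $\mu x+\nu p$. We do not normalize $\psi$. Up to a rescaling of $X$, the tomogram depends only on the ratio $\nu/\mu=\tan\theta$, and [1]

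$$w_\psi(X,1,\nu)=|S_\nu\psi(X)|^2 .\tag{1}$$

Here $S_\nu=e^{-i\nu p^2/2}$ is the free propagator,

$$S_\nu f(x)=\int K_\nu(y-x)f(y)\,dy,\qquad K_\nu(\zeta)=\frac{e^{i\zeta^2/2\nu}}{\sqrt{2\pi i\nu}} .\tag{2}$$

In terms of the chirped function $f^{[t]}=e^{ix^2/2t}f$,

$$|S_tf(X)|=|t|^{-1/2}\,\big|\widehat{f^{[t]}}(X/t)\big| .\tag{3}$$

Multiplying $\psi$ by $e^{iVx}$ translates all its tomograms, and reflecting $\psi$ reflects them. Moreover,

$$w_\psi(X,\mu,\nu)=w_{\hat\psi}(X,\nu,-\mu).\tag{4}$$

A set of distances $\nu_j$ *determines* $\psi$ if every $\phi\in L^2(\mathbb R)$ with $w_\phi(\cdot,1,\nu_j)=w_\psi(\cdot,1,\nu_j)$ for all $j$ has the form $\phi=c\psi$ with $|c|=1$. Three distinct numbers are *incommensurate* if $(\nu_3-\nu_2)/(\nu_2-\nu_1)$ is irrational. For holomorphic $f$ we write $f^*(z)=\overline{f(\bar z)}$.

## III. Tomogram of an exponential tail

Let $\kappa,h>0$. The class $\mathcal T(\kappa,h)$ consists of the functions $\psi$ holomorphic in $|\operatorname{Im}z|<h$ with the following two properties on every strip $|\operatorname{Im}z|\le b<h$. First, $\psi(z)=O(e^{-\varepsilon|z|})$ for some $\varepsilon>0$. Second, $\psi$ has no zeros for large $\operatorname{Re}z$, and

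$$\frac{\psi'(z)}{\psi(z)}=-\kappa+iV+\frac\gamma z+O(|z|^{-2}),\qquad \operatorname{Re}z\to+\infty,\tag{5}$$

with real constants $V$ and $\gamma$. Thus the right tail behaves like $x^\gamma e^{-\kappa x+iVx}$. This tail survives propagation over distances less than $h/\kappa$.

**Lemma 1.** *Let $\psi\in\mathcal T(\kappa,h)$, $V=0$ and $|\nu|<h/\kappa$. In some strip $|\operatorname{Im}z|\le\eta$, the function $u=S_\nu\psi$ is holomorphic and decays exponentially. Uniformly in this strip, as $\operatorname{Re}z\to+\infty$,*

$$\frac{u(z)}{\psi(z)}\to e^{i\nu\kappa^2/2},\qquad \frac{u'(z)}{u(z)}=-\kappa+\frac\gamma z+O(|z|^{-2}).\tag{6}$$

*Proof.* The case $\nu=0$ is trivial, and complex conjugation reduces $\nu<0$ to $\nu>0$. Choose $a,b,\eta>0$ with $\kappa<a<b/\nu$ and $b+\eta<h$. Let $\Gamma$ be the broken line through $-\infty-ib$, $-ib$, $ib$, $+\infty+ib$. On it, $|K_\nu(\zeta)|=Ce^{-b|\operatorname{Re}\zeta|/\nu}$. The kernel is bounded between $\Gamma$ and the real axis, so Cauchy's theorem gives

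$$u(z)=\int_\Gamma K_\nu(\zeta)\,\psi(z+\zeta)\,d\zeta .\tag{7}$$

This proves analyticity and exponential decay.

For large $x=\operatorname{Re}z$ and all $\zeta\in\Gamma$,

$$|\psi(z+\zeta)|+|\psi'(z+\zeta)|\le C|\psi(z)|\,e^{a|\operatorname{Re}\zeta|}.\tag{8}$$

To see this, take $x_*$ such that $|\psi'/\psi|\le a$ to the right of $x_*$. If $\operatorname{Re}(z+\zeta)\ge x_*$, integrate this inequality. Otherwise the left side of (8) is bounded, while $|\psi(z)|\ge C^{-1}e^{-a(x-x_*)}\ge C^{-1}e^{-a|\operatorname{Re}\zeta|}$.

By (5), (8) and dominated convergence,

$$u(z)/\psi(z)\to\int_\Gamma K_\nu(\zeta)e^{-\kappa\zeta}d\zeta=e^{i\nu\kappa^2/2}.$$

For $|\operatorname{Re}\zeta|\le x/2$, (5) also gives

$$\big|\psi'(z+\zeta)+(\kappa-\gamma/z)\psi(z+\zeta)\big|\le C(1+|\zeta|)\,x^{-2}|\psi(z+\zeta)|.$$

By (8), the rest of $\Gamma$ contributes an exponentially small multiple of $\psi(z)$. Hence $u'+(\kappa-\gamma/z)u=O(x^{-2})\psi$, which completes (6). ∎

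## IV. Two properties of free propagation

Bounds on two tomograms control the wave function on one side of the real axis. Write $\Sigma=\{|\operatorname{Im}z|\le\eta\}$.

**Lemma 2.** *Let $t>0$, $0<a<A$ and $0<\eta<at$. Let $f\in L^2$, and suppose that $f$ and $S_tf$ are holomorphic and of at most exponential growth on $\Sigma$. Suppose also that*

$$|f(x)|,\ |S_tf(x)|\le e^{-ax}+e^{-Ax},\qquad x\in\mathbb R.$$

*Then $|f(z)|\le Ce^{2(\operatorname{Re}z)^2}$ in the closed lower half of $\Sigma$, and the same bound holds for $S_tf$ in the closed upper half. The constant depends only on $t,a,A,\eta$.*

*Proof.* Put $H(z)=e^{-z^2}f^{[t]}(z)$. On the real axis $|H|\le C$ and $\int|H|\le C$, so $|\hat H|\le C$. Since $\hat H$ is the convolution of $\widehat{f^{[t]}}$ with a Gaussian, (3) gives $|\hat H(p)|\le Ce^{-atp}$ for $p\ge0$. Therefore

$$|H(x-i\eta)|\le(2\pi)^{-1/2}\int e^{\eta p}|\hat H(p)|\,dp\le C .$$

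The function $H$ tends to zero at infinity in $\Sigma$, so the maximum principle gives $|H|\le C$ in the lower half. This is the bound on $f$. For the other bound, apply the result to $(S_tf)^*$, which $S_t$ maps to $f^*$. ∎

We also need to propagate exponentially growing functions. For $F,G$ of at most exponential growth on $\mathbb R$, we say that $G=S_tF$ *weakly* if

$$\int G\,\overline{S_t\chi}\,dx=\int F\,\bar\chi\,dx\tag{9}$$

for every $\chi=P(x)e^{-x^2+cx}$, with $P$ a polynomial and $c\in\mathbb C$. The usual $L^2$ propagation satisfies (9). The relation passes to locally weak limits of sequences dominated by a fixed $Ce^{A|x|}$. It also passes to derivatives of at most exponential growth.

**Lemma 3.** *Let $G=S_tF$ weakly, where $F=e^{-\lambda x}g_0$ and $G=e^{-\lambda x+it\lambda^2/2}g$, with $\lambda$ real and $g_0,g$ polynomially bounded. Then, as distributions,*

$$\hat g=e^{t(\lambda p-ip^2/2)}\,\hat g_0 .\tag{10}$$

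*Proof.* Denote the multiplier in (10) by $m$. For real $y$, put

$$\chi_0=e^{-(x-y)^2},\qquad \chi_1=e^{-\lambda x-it\lambda^2/2}S_t(e^{\lambda x}\chi_0).$$

Then (9) reads $\int g\bar\chi_1=\int g_0\bar\chi_0$, and direct calculation gives $\overline{\hat\chi_1}=m^{-1}\overline{\hat\chi_0}$. Now $\overline{\hat\chi_0}$ is a constant multiple of $e^{-p^2/4+ipy}$. So the tempered distribution $e^{-p^2/4}(m^{-1}\hat g-\hat g_0)$ has zero inverse Fourier transform. ∎

## V. Determination by three tomograms

**Theorem.** *Let $\psi\in\mathcal T(\kappa,h)$. Any three incommensurate distances $\nu_1<\nu_2<\nu_3$ with $|\nu_j|<h/\kappa$ determine $\psi$.*

The proof occupies this section. Let $\phi\in L^2$ have the same three tomograms as $\psi$. After multiplying both functions by $e^{-iVx}$, we may assume $V=0$. Put

$$u_j=S_{\nu_j}\psi,\qquad v_j=S_{\nu_j}\phi,\qquad t_j=\nu_j-\nu_2,\qquad e_j(z)=e^{-\kappa z+it_j\kappa^2/2}.$$

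Then $|v_j|=|u_j|$, $t_1<t_2=0<t_3$, and $t_3/t_1$ is irrational.

### A. The relative phase

Each $v_j$ decays exponentially, and $v_j=S_{\nu_j-\nu_k}v_k$ for $k\ne j$. By (2), each $v_j$ is therefore holomorphic and of at most exponential growth in a strip. Choose

$$0<\eta<\tfrac{\kappa}{4}\min(|t_1|,t_3)$$

so small that this property and Lemma 1 hold on $\Sigma$. Lemma 2 will always be used with $a=\kappa/4$.

Analytic continuation gives $v_jv_j^*=u_ju_j^*$ on $\Sigma$. Take $x_0\ge1$ such that the $u_j$ have no zeros in $\Sigma_+=\Sigma\cap\{\operatorname{Re}z\ge x_0\}$. There

$$Q_j=v_j/u_j\qquad\text{satisfies}\qquad Q_jQ_j^*=1.\tag{11}$$

Hence $L_j=\log|Q_j|$ is harmonic and $L_j(\bar z)=-L_j(z)$.

For every sequence $x_n\to+\infty$, Lemma 1 gives

$$\frac{u_j(x_n+z)}{u_2(x_n)}\to e_j(z),\qquad \left|\frac{u_j(x_n+x)}{u_2(x_n)}\right|\le Ce^{-\kappa x+\kappa|x|/2}.\tag{12}$$

The convergence is uniform on compact subsets of $\Sigma$. The inequality holds for all real $x$ and large $n$. It follows as (8) did, using $|u_j'/u_j+\kappa|\le\kappa/2$ far to the right.

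We claim that *the $L_j$ are bounded for $\operatorname{Re}z\ge x_0$, $|\operatorname{Im}z|\le\eta/2$.* Apply Lemma 2 to the consecutive pairs among

$$F_j^n(z)=v_j(x_n+z)/u_2(x_n),\qquad j=1,2,3.$$

Since $x_n$ is arbitrary, $L_1$ and $L_2$ are bounded above in the lower half of $\Sigma_+$, and $L_2$ and $L_3$ are bounded above in the upper half. By oddness, $L_2$ is bounded.

Suppose that $L_1(x_n-i\eta/2)\to-\infty$ along some sequence. By Harnack's inequality, $F_1^n\to0$ in the open lower half of $\Sigma$. These functions are locally uniformly bounded up to the real axis, so Cauchy's theorem shows that their integrals over bounded real intervals tend to zero. Thus $F_1^n\to0$ locally weakly on $\mathbb R$. By Montel's theorem, a subsequence of $F_2^n$ converges to a function of modulus $e^{-\kappa x}$ on $\mathbb R$. Its weak image under $S_{t_1}$ is zero, which contradicts Lemma 3.

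So $L_1$ is bounded on the half-lines $\operatorname{Im}z=\pm\eta/2$. It grows at most linearly, by oddness and the exponential bounds on $v_1$ and $1/u_1$. The Phragmén–Lindelöf principle now bounds it between these half-lines. The same argument applies to $L_3$, and the claim follows.

### B. The relative phase becomes locally constant

For $x\ge x_0$ define

$$M(x)=\sum_{j=1}^3|Q_j'(x)|+|Q_1(x)-Q_2(x)|+|Q_3(x)-Q_2(x)|.\tag{13}$$

We show that $M(x)\to0$ as $x\to+\infty$.

Any sequence $x_n\to+\infty$ has a subsequence along which $Q_j(x_n+z)\to g_j(z)$ locally uniformly in $|\operatorname{Im}z|<\eta/2$. The $g_j$ are bounded, and $|g_j|=1$ on $\mathbb R$. It suffices to show that they all equal the same constant. By (12) and Lemma 3,

$$\hat g_j=m_{t_j}\hat g_2,\qquad m_t(p)=e^{t(\kappa p-ip^2/2)}.$$

Let $y=\eta/4$, and let $\xi(p)$ be smooth, equal to $0$ for $p<-1$ and to $1$ for $p>1$. Then

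$$m_t\hat g_2=\big[\xi\, m_{t-t_3}e^{-yp}\big]\,\widehat{g_3(\cdot-iy)}+\big[(1-\xi)\,m_{t-t_1}e^{yp}\big]\,\widehat{g_1(\cdot+iy)}.$$

For $t_1\le t\le t_3$, both brackets are Schwartz functions depending smoothly on $t$. Hence $m_t\hat g_2$ is the Fourier transform of a smooth function $g(x,t)$ that is bounded together with all its derivatives. It satisfies $g(x,t_j)=g_j(x)$ and

$$\partial_tg=\tfrac i2\partial_x^2g-i\kappa\,\partial_xg .\tag{14}$$

Put $\rho=|g|^2$, $J=\operatorname{Im}(\bar g\,\partial_xg)$ and $T=|\partial_xg|^2-\frac14\partial_x^2\rho$. Equation (14) gives

$$\partial_t\rho=(2\kappa-\partial_x)J,\qquad \partial_tJ=(2\kappa-\partial_x)T.$$

Let $B(t)$ be the piecewise linear function on $[t_1,t_3]$ with values $0,1,0$ at $t_1,t_2,t_3$. Since $\rho=1$ at these three times,

$$(2\kappa-\partial_x)^2\int BT\,dt=\int B\,\partial_t^2\rho\,dt=0 .$$

The operator $(2\kappa-\partial_x)^2$ annihilates no nonzero bounded function. Thus $\int BT\,dt=0$, that is,

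$$\partial_x^2\int B\rho\,dt=4\int B\,|\partial_xg|^2dt .\tag{15}$$

So $\int B\rho\,dt$ is convex and bounded on $\mathbb R$, and hence constant. Then (15) gives $\partial_xg=0$, and (14) shows that $g$ is constant. This proves $M\to0$.

### C. The convergence is faster than any exponential

Let

$$\sigma=-\limsup_{x\to+\infty}\frac{\log M(x)}x\in[0,\infty].$$

We assume $\sigma<\infty$ and derive a contradiction. After increasing $x_0$, we have $M(x_0)>0$.

We first choose points at which $M$ is nearly extremal, in the manner of Pólya peaks. Put $\widetilde M=e^{\sigma x}M$. For each $n$ there are arbitrarily large $y$ with $\widetilde M(y)\ge e^{-y/2n}$. Let $x_n$ maximize $\widetilde M(x)e^{-|x-y|/n}$ on $[x_0,\infty)$. On $x\le n$ this function is at most $C_ne^{-y/n}$, so $x_n>n$ if $y$ is large enough. Writing $M_n=M(x_n)$, we obtain $0<M_n\to0$ and, by the triangle inequality,

$$M(x_n+x)\le M_n\,e^{-\sigma x+|x|/n},\qquad x\ge x_0-x_n .\tag{16}$$

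With $c_n=Q_2(x_n)$, define

$$q_j^n(z)=\frac{Q_j(x_n+z)-c_n}{ic_nM_n},\qquad G_j^n(z)=\frac{(v_j-c_nu_j)(x_n+z)}{ic_nM_n\,u_2(x_n)} .$$

Then $G_j^n=S_{t_j}G_2^n$. Where $q_j^n$ is defined, $G_j^n=q_j^n\,u_j(x_n+\cdot)/u_2(x_n)$.

By (13) and (16), $|q_j^n(0)|\le1$ and $|(q_j^n)'(x)|\le e^{-\sigma x+|x|/n}$ for $x\ge x_0-x_n$. For $x<x_0-x_n$ we use instead $|v_j-c_nu_j|\le2|u_j|$ and the bound $M_n^{-1}\le e^{(\sigma+1)|x|}/M(x_0)$, which also follows from (16). Together with (12), these give, for large $n$,

$$|G_j^n(x)|\le C\big(e^{-\kappa x/4}+e^{-(\sigma+2+3\kappa/2)x}\big),\qquad x\in\mathbb R .\tag{17}$$

By Lemma 2, each sequence $q_j^n$ is locally uniformly bounded on one closed half of $\Sigma$. Relation (11) takes the form

$$(q_j^n)^*=\frac{q_j^n}{1+iM_nq_j^n}.$$

Since $M_n\to0$, the sequence is locally uniformly bounded on the other half too. A subsequence therefore converges to a holomorphic function $q_j$ that is *real on the real axis*. The limits satisfy $|q_j'(x)|\le e^{-\sigma x}$ and

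$$q_2(0)=0,\qquad \sum_j|q_j'(0)|+|q_1(0)|+|q_3(0)|=1 .\tag{18}$$

By (17), $e_jq_j=S_{t_j}(e_2q_2)$ weakly. Applying $\partial_x+\kappa$ gives the same relation for the functions $e_jq_j'$. Put

$$\lambda=\kappa+\sigma,\qquad \omega=\lambda^2-\kappa^2,\qquad r_j=e^{\sigma x}q_j'.$$

The $r_j$ are bounded and real, and Lemma 3 gives

$$\hat r_j=\exp\!\big[t_j(\lambda p-ip^2/2+i\omega/2)\big]\,\hat r_2 .\tag{19}$$

Reality means $\hat r_j(p)=\overline{\hat r_j(-p)}$, so (19) also holds with the sign of the exponent reversed. Consequently

$$\big(\exp[t_j(2\lambda p-ip^2+i\omega)]-1\big)\,\hat r_2=0,\qquad j=1,3.\tag{20}$$

The bracket does not vanish for real $p\ne0$. Thus $\hat r_2$ is supported at the origin, and the bounded function $r_2$ is a real constant $b$.

If $\sigma>0$, then $\omega>0$. As $t_3/t_1$ is irrational, $t_1\omega$ and $t_3\omega$ cannot both belong to $2\pi\mathbb Z$, so (20) forces $b=0$. Therefore, whether $\sigma>0$ or $\sigma=0$, we have $q_2=bx$, and by (19) all the $q_j$ are affine. Lemma 3, now with exponent $\kappa$, gives

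$$q_j(x)=b\,(x-i\kappa t_j).$$

Since $q_3$ is real, $b=0$. All the $q_j$ then vanish, contrary to (18). Hence $\sigma=\infty$.

### D. The difference vanishes

It follows that the $Q_j(x)$ tend to a common limit $c$ with $|c|=1$. The functions $\delta_j=v_j-cu_j$ and their first derivatives decay faster than any exponential at $+\infty$. They grow at most exponentially at $-\infty$. So $f_j=e^{\alpha x}\delta_j\in H^1(\mathbb R)$ for all large $\alpha$. Consider the momenta

$$P_j=\int p\,|\hat f_j|^2dp=\int e^{2\alpha x}\operatorname{Im}(\bar\delta_j\delta_j')\,dx .$$

We estimate $\Delta=P_3-P_2$ from both sides.

For $x\ge x_0$, write $Q_j=ce^{i\vartheta_j}$ with $\vartheta_j$ real. Then

$$\operatorname{Im}(\bar\delta_j\delta_j')=|\delta_j|^2\Big(\operatorname{Im}\frac{u_j'}{u_j}+\frac{\vartheta_j'}2\Big).$$

By (6) and the decay of $M$, the bracket is at most $C_0x^{-2}$ in modulus. For $\ell\ge x_0$, put $I_j=\int_\ell^\infty x^{-2}|f_j|^2dx$. We obtain

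$$\Delta\le C_0(I_2+I_3)+C_\ell\, e^{2\alpha\ell}.\tag{21}$$

Here $C_0$ is independent of $\ell$ and $\alpha$, and $C_\ell$ denotes constants independent of $\alpha$.

On the other hand, Lemma 3 gives $|\hat f_3|^2=e^{2\alpha t_3p}|\hat f_2|^2$, so that

$$\Delta=\int p\,(e^{2\alpha t_3p}-1)|\hat f_2|^2dp=\int p\,(1-e^{-2\alpha t_3p})|\hat f_3|^2dp .$$

Let $2\alpha t_3\ge\ell$. Using $4\sin^2(y/2)\le8y(1-e^{-y})$ for $y\ge0$, we find for $j=2,3$

$$\Delta\ge\int|p|\,(1-e^{-\ell|p|})|\hat f_j|^2dp\ge\frac1{8\ell}\,\|f_j-f_j(\cdot-\ell)\|_2^2 .\tag{22}$$

Let $a_n$ and $d_n$ be the $L^2$ norms of $f_j$ and of $f_j-f_j(\cdot-\ell)$ on $[n\ell,(n+1)\ell]$. Then $a_n\le a_0+d_1+\dots+d_n$. Hardy's inequality $\sum n^{-2}(d_1+\dots+d_n)^2\le4\sum d_n^2$ and (22) give

$$I_j\le\frac1{\ell^2}\sum_{n\ge1}\frac{a_n^2}{n^2}\le\frac{4a_0^2+8\sum_{n\ge1} d_n^2}{\ell^2}\le C_\ell\, e^{2\alpha\ell}+\frac{64}{\ell}\,\Delta .\tag{23}$$

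Fix $\ell\ge\max(x_0,256C_0)$. Combining (21) and (23) yields $I_2+I_3\le C_\ell e^{2\alpha\ell}$, and so

$$\int_\ell^\infty e^{2\alpha(x-\ell)}\,x^{-2}|\delta_2(x)|^2dx\le C_\ell$$

for all large $\alpha$. Letting $\alpha\to\infty$ shows that $\delta_2=0$ for $x>\ell$. By analyticity $\delta_2=0$ everywhere, and thus $\phi=c\psi$. ∎

## VI. Examples

### A. Bright solitons

For $q_0<0$ and $\beta>0$, the equation

$$i\,\partial_s\Psi=-\tfrac12\partial_x^2\Psi+q_0|\Psi|^{2\beta}\Psi\tag{24}$$

has the bright solitons studied in [1]. At any fixed $s$ they have the form

$$\psi(x)=C\operatorname{sech}^{1/\beta}[\beta\kappa(x-x_c)]\,e^{iVx},\qquad\kappa=\sqrt{2|E|},\tag{25}$$

where $E<0$ is the energy parameter. Here $\psi'/\psi=iV-\kappa\tanh[\beta\kappa(z-x_c)]$, so $\psi\in\mathcal T(\kappa,h)$ with $h=\pi/(2\beta\kappa)$. *Any three incommensurate distances with*

$$|\nu_j|<\frac{\pi}{4\beta|E|}$$

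*determine the soliton (25).*

### B. Multisolitons

Take $\beta=1$ and $q_0=-1$. Let $k_l=\kappa_l-iV_l$, $l=1,\dots,N$, be distinct, with amplitudes $\kappa_l>0$ and velocities $V_l$. Put

$$\mathsf K=\operatorname{diag}(k_l),\qquad \mathsf G_{lm}=\frac1{k_l+\bar k_m},\qquad \mathsf D(z)=\operatorname{diag}\big(c_le^{-k_lz+ik_l^2s/2}\big),\quad c_l\ne0 .$$

With $\mathbf 1$ the column of ones, the $N$-soliton solution is [17,18]

$$\Psi=\mathbf 1^T\big(I+\mathsf D\,\mathsf G\,\mathsf D^*\,\bar{\mathsf G}\big)^{-1}\mathsf D\,\mathbf 1 .\tag{26}$$

We assume that $\kappa_1<\kappa_l$ for $l\ge2$. This holds on an open set of parameters of full measure. It also holds for every bound state (breather) of the form (26), since equal velocities force distinct amplitudes. Define

$$\Lambda=\max_l|V_l|+2\sum_l\kappa_l .$$

The second term is the mass $\int|\Psi|^2dx$. We show that $\Psi\in\mathcal T(\kappa_1,1/(3\Lambda))$.

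With $\mathsf G_y=e^{-iy\mathsf K}\mathsf Ge^{-iy\mathsf K^\dagger}$, formula (26) becomes

$$\Psi(x+iy)=\mathbf 1^T\bar{\mathsf G}^{-1}\big[\bar{\mathsf G}^{-1}+\mathsf D(x)\mathsf G_y\mathsf D(x)^\dagger\big]^{-1}\mathsf D(x)e^{-iy\mathsf K}\mathbf 1 .\tag{27}$$

The matrix $\mathsf G$ is positive definite, being the Gram matrix of the functions $e^{-k_lx}$ on $x>0$. It satisfies $\mathsf{KG}+\mathsf{GK}^\dagger=\mathbf 1\mathbf 1^T$. Hence $\mathsf A=\mathsf G^{-1/2}\mathsf K\mathsf G^{1/2}$ has $\mathsf A+\mathsf A^\dagger$ nonnegative and of rank one.

In an orthonormal basis that makes $\mathsf A$ upper triangular, its diagonal entries are the $k_l$. The entries above the diagonal therefore have moduli $2\sqrt{\kappa_l\kappa_m}$, and

$$\|\mathsf A\|\le\max_l|V_l|+\Big(\sum_l\kappa_l^2+4\sum_{l<m}\kappa_l\kappa_m\Big)^{1/2}\le\Lambda .$$

For $|y|<1/(3\Lambda)$ it follows that

$$\|\mathsf G^{-1/2}\mathsf G_y\mathsf G^{-1/2}-I\|=\|e^{-iy\mathsf A}e^{-iy\mathsf A^\dagger}-I\|\le e^{2/3}-1<1 .$$

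Thus $\mathsf G_y$ has a positive definite Hermitian part. So does the bracket in (27), and $\Psi$ has no poles in this strip.

For $y$ in any bounded interval, (27) gives

$$\Psi=\mathsf D_{11}(z)\,\big(1+O(e^{-\varepsilon x})\big),\qquad x\to+\infty,$$

with some $\varepsilon>0$, and

$$\Psi=\mathbf 1^T\bar{\mathsf G}^{-1}\big(\mathsf D(x)^\dagger\big)^{-1}[\mathsf G_y+o(1)]^{-1}e^{-iy\mathsf K}\mathbf 1=O(e^{-\kappa_1|x|}),\qquad x\to-\infty .$$

Cauchy's estimate turns the first formula into (5). Consequently, *any three incommensurate distances with $|\nu_j|<1/(3\kappa_1\Lambda)$ determine the multisoliton.*

Since $\kappa_1\le\Lambda/2$, the single triple

$$\nu_1=0,\qquad\nu_2=\frac1{3\Lambda_0^2},\qquad\nu_3=\frac{\sqrt2}{3\Lambda_0^2}$$

works whenever $\Lambda\le\Lambda_0$. It does not depend on the number of solitons, on their positions and phases, or on the time $s$. In particular, it works during collisions.

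### C. Five tomograms without a bound on the distance

Suppose that $\psi\in\mathcal T(\kappa,h)$ and that $\hat\psi(p)$ or $\hat\psi(-p)$ belongs to $\mathcal T(h,\kappa)$. By (4), the theorem then also applies to any three distances with $|\nu_j|>h/\kappa$ and incommensurate reciprocals.

Call a set of distinct nonzero distances *general* if none has modulus $h/\kappa$ and all triples of the $\nu_j$, and of the $1/\nu_j$, are incommensurate. Almost every set is general. Among five such distances, three have moduli on the same side of $h/\kappa$. Hence *any five general distances determine $\psi$.*

This applies to all the solitons (25). Their Fourier transforms are

$$\hat\psi(p)=C'e^{-ipx_c}\,\Gamma\!\Big(\frac{\kappa+i(p-V)}{2\beta\kappa}\Big)\,\Gamma\!\Big(\frac{\kappa-i(p-V)}{2\beta\kappa}\Big),$$

and Stirling's series shows that $\hat\psi\in\mathcal T(h,\kappa)$, with $\gamma=1/\beta-1$.

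It also applies to a multisoliton of subsection B if one of the lines $\operatorname{Im}z=\pm h$ carries exactly one pole $z_0$, where $h$ is now the distance from the real axis to the nearest pole. If $z_0$ lies on the lower line, shifting the contour gives

$$\hat\Psi(p)=P(p)e^{-ipz_0}+O(e^{-(h+\varepsilon)\operatorname{Re}p}),\qquad \operatorname{Re}p\to+\infty,$$

with a nonzero polynomial $P$, uniformly on closed substrips of $|\operatorname{Im}p|<\kappa_1$. An upward shift gives exponential decay as $\operatorname{Re}p\to-\infty$. So $\hat\Psi\in\mathcal T(h,\kappa_1)$. For a pole on the upper line, use $\hat\Psi(-p)$.

## VII. Some cases of nonuniqueness

The following examples adapt the usual symmetry constructions for the Pauli problem [5,12].

*Two tomograms are not enough.* Let $\psi$ be any soliton (25) with $x_c=V=0$. Take $|\nu_1|<h/\kappa$ and any $\nu_2\ne\nu_1$, and put $t=\nu_2-\nu_1$ and $u=S_{\nu_1}\psi$. Define $\phi$ by

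$$S_{\nu_1}\phi=e^{-ix^2/t}\,\bar u .$$

The tomograms at $\nu_1$ agree. Those at $\nu_2$ agree by (3), because $(S_{\nu_1}\phi)^{[t]}$ is the conjugate of the even function $u^{[t]}$. If $\phi$ were proportional to $\psi$, we would have $\operatorname{Im}(u'/u)=-x/t$, contrary to (6).

*The bound $h/\kappa$ is sharp.* Take $\psi=\operatorname{sech}(\sqrt{\pi/2}\,x)$, for which $h/\kappa=1$ and $\hat\psi=\psi$. Let $\mathcal F_\theta$ be the fractional Fourier transform, which multiplies the $n$th Hermite function by $e^{-in\theta}$. Then $w_\psi(X,\cos\theta,\sin\theta)=|\mathcal F_\theta\psi(X)|^2$.

Choose $\theta_0\in(0,\pi/4)$ with $\tau=\tan\theta_0$ transcendental, and put $\phi=\mathcal F_{-2\theta_0}\psi$. Since $\psi$ is real and $\mathcal F_{\pi/2}\psi=\psi$, we have for every integer $k$

$$\mathcal F_{\theta_0+k\pi/4}\,\phi=\mathcal F_{-\theta_0-k\pi/4}\,\psi=\overline{\mathcal F_{\theta_0+k\pi/4}\,\psi}\,.$$

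As $\theta_0/\pi$ is irrational, the only eigenfunctions of $\mathcal F_{-2\theta_0}$ are multiples of Hermite functions. So $\phi$ is not proportional to $\psi$. Yet the two have equal tomograms at the four distances

$$\nu=-\frac{1-\tau}{1+\tau},\qquad\tau,\qquad\frac{1+\tau}{1-\tau},\qquad-\frac1\tau .\tag{28}$$

The first three have the irrational gap ratio $(1+\tau)/(1-\tau)$, and they tend to $-1,0,1$ as $\tau\to0$. Thus $h/\kappa$ cannot be replaced in the theorem by $(1+\varepsilon)h/\kappa$ for any $\varepsilon>0$.

*Four general tomograms are not enough.* Replacing $\theta_0$ by $\theta_0+k\pi/4$ shows that every triple in (28) is incommensurate. The set is invariant under $\nu\to-1/\nu$, so it is general. The number five in Section VI C is therefore also optimal.

## VIII. Remarks and perspectives

The determination is continuous in the data. Suppose that the three tomograms of $\phi_n$ converge in $L^1$ to those of $\psi$. By (3), the functions $(S_{\nu_2}\phi_n)^{[t_3]}$ and their Fourier transforms are bounded in $L^2$ and have uniformly small $L^2$ tails. Such a sequence is precompact [19]. Every limit point of $\phi_n$ has the tomograms of $\psi$, so

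$$\min_{|c|=1}\|\phi_n-c\psi\|_2\to0 .$$

This argument gives neither a rate nor a reconstruction algorithm.

The class $\mathcal T(\kappa,h)$ is much larger than the soliton families. It is preserved by nonzero scalar multiples and by adding finite Hermite expansions, so it is dense in $L^2$. Each admissible triple thus determines a dense set of wave functions, although by [5,7] it cannot determine all of them.

Three questions remain open. We do not know whether incommensurability is necessary; it was used only after (20). Multisolitons whose smallest amplitude occurs with two different velocities do not satisfy (5) and are not covered. Finally, the competitors considered here are wave functions, and we make no claim about mixed states.

## IX. Conclusions

For an analytic wave function with an exponential tail, the continuous family of tomograms used in [1] can be replaced by three intensity profiles recorded at short distances. They distinguish it from every other square-integrable wave function, up to a constant phase.

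Both the number of profiles and the range of distances are optimal.

The result covers all bright solitons of the power-law NLSE and generic multisolitons of the cubic NLSE. For the latter, the distances can be chosen from bounds on the mass and the velocities alone.
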